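# The Belavin–Drinfeld classification of twists for small quantum groups and their parabolic subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negron proved that every Drinfeld twist of the small quantum Borel algebra $u_q(\mathfrak b)$ comes from an alternating form, up to the action of a unipotent group. Under the same assumptions on $q$, we classify the twists of $u_q(\mathfrak p)$ for every standard parabolic $\mathfrak b\subseteq\mathfrak p\subseteq\mathfrak g$, with an exact parametrization of the gauge classes. For $\mathfrak p=\mathfrak b$ this sharpens Negron's theorem. For $\mathfrak p=\mathfrak g$ it proves the conjecture that motivated his theorem: every twist of $u_q(\mathfrak g)$ is a Belavin–Drinfeld twist, up to gauge equivalence and the action of the algebraic group $G$.

## 1. Introduction

### Notation

Let $\mathfrak g$ be a simple complex Lie algebra of rank $r$ with $N$ positive roots. Let $G$ be the simply connected group and $T$ a maximal torus. Write $\alpha_i$ ($i\in\Pi$) for the simple roots and $Q\subset P$ for the root and weight lattices. Short roots have $(\alpha,\alpha)=2$.

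Let $q$ be a root of unity of odd order $l$. As in [N1], we assume that $l\ge5$, that $l\ne5$ in types $B,C,F$, and that $3\nmid l$ and $l\neq7$ in type $G_2$. It follows that
$$l\nmid(\alpha_i-\alpha_j,\alpha_i-\alpha_j)\qquad(i\ne j).\tag{1}$$

Let $H=u_q(\mathfrak g)$, with $q_i=q^{(\alpha_i,\alpha_i)/2}$ and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\quad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.$$
Its group of grouplikes is $\Lambda=\{K_\beta\}\cong Q/lQ$. The character group of $\Lambda$ is $P/lP$, via $\mu(K_\beta)=q^{(\mu,\beta)}$.

For $S\subseteq\Pi$, let $H_S=u_q(\mathfrak p_S)$ be generated by $\Lambda$, all $E_i$, and the $F_j$ with $j\in S$. Let $G_S\subseteq G$ be the corresponding parabolic subgroup. Thus $H_\emptyset=u_q(\mathfrak b)$ and $H_\Pi=H$.

A *twist* is a counital unit $J$ of the tensor square with $(\Delta\otimes1)(J)J_{12}=(1\otimes\Delta)(J)J_{23}$. The twisted coproduct is $\Delta^J=J^{-1}\Delta(\cdot)J$, and the gauge action is
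$$v\cdot J=\Delta(v)J(v^{-1}\otimes v^{-1}).\tag{2}$$
The set $\mathrm{Tw}(H_S)$ of gauge classes carries an action of $G_S$ ([ArG], [N1], [N2]; see §2).

Let $\mathrm{Alt}$ be the finite group of alternating bicharacters on $P/lP$. Each $B\in\mathrm{Alt}$ is a twist in $\mathbb C\Lambda\otimes\mathbb C\Lambda$.

### Previous results

Negron [N1, Theorem A] proved that $\mathrm{Tw}(u_q(\mathfrak b))=U\cdot\mathrm{Alt}$, where $U$ is the unipotent radical of $G_\emptyset$.

In [N2], adapting [ESS], he constructed twists of $u_q(\mathfrak g)$ from Belavin–Drinfeld triples, for simply laced $\mathfrak g$ and $l$ prime to certain determinants. The conjectural equality
$$\mathrm{Tw}(u_q(\mathfrak g))=G\cdot\{\text{Belavin–Drinfeld twists}\}\tag{3}$$
is raised in [DEN], [N2] and [N1].

It is known for $\mathfrak{sl}_2$ (see [DEN]), where all exact module categories have also been classified [Mo], [NSS]. For general $\mathfrak g$, Davydov, Etingof and Nikshych [DEN] computed the tensor autoequivalences of $\mathrm{rep}\,H$ under restrictions on $l$. Meir [Me] showed that gauge classes of cocycles on a finite-dimensional Hopf algebra form an affine variety. To my knowledge, (3) was open in every rank $\geq2$.

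### New results

For $B\in\mathrm{Alt}$, call $(i,j)\in\Pi^2$ *linked* if it satisfies the Belavin–Drinfeld equation
$$B(\alpha_j-\alpha_i,\nu)^2=q^{(\alpha_i+\alpha_j,\nu)}\qquad\text{for all }\nu\in P.\tag{4}$$
By Lemma 3.1, the linked pairs are the pairs $(\tau_Bj,j)$, $j\in I_B$, for a *Belavin–Drinfeld triple* $\tau_B:I_B\to\Pi$. This means that $\tau_B$ is injective, preserves inner products of simple roots, and has no cycles.

Put $\gamma_j=\alpha_{\tau_Bj}-\alpha_j$, and let $T$ act on $\mathbb C^{I_B}$ by $(t\lambda)_j=\gamma_j(t)\lambda_j$. In §3 we construct, in all types, a polynomial family of *Belavin–Drinfeld twists* $J_B(\lambda)$, $\lambda\in\mathbb C^{I_B}$, with $J_B(0)=B$.

**Theorem 1.** *For every $S\subseteq\Pi$, the map*
$$\bigsqcup_{B\in\mathrm{Alt}}\big(G_S\times\mathbb C^{I_B\cap S}\big)/T\longrightarrow\mathrm{Tw}(u_q(\mathfrak p_S)),\qquad(g,\lambda)\mapsto g\cdot[J_B(\lambda)],$$
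*is a bijection. Here $t\cdot(g,\lambda)=(gt^{-l},t\lambda)$. In particular $G_S$ has finitely many orbits. They correspond bijectively to the pairs $(B,I)$ with $I\subseteq I_B\cap S$, via $I=\operatorname{supp}\lambda$.*

**Corollary 2.**

1. *The map $U\times\mathrm{Alt}\to\mathrm{Tw}(u_q(\mathfrak b))$ is bijective. Every map $\mathrm{Tw}(u_q(\mathfrak p_S))\to\mathrm{Tw}(u_q(\mathfrak g))$ is injective.*
2. *Equality (3) holds. When the explicit twists of [N2] are defined for all triples, they form a complete and irredundant set of representatives of the $G$-orbits.*
3. *Up to isomorphism, only finitely many finite-dimensional Hopf algebras have representation category tensor equivalent to $\mathrm{rep}\,H_S$. Each is isomorphic to some $H_S^{J_B(\lambda)}$ with $\lambda\in\{0,1\}^{I_B\cap S}$.*

For example, take $\mathfrak g=\mathfrak{sl}_3$ and write $B(\omega_1,\omega_2)=q^m$. Equation (4) becomes $6m\equiv\pm1\pmod l$. So $G$ has $l+2$ orbits if $3\nmid l$, and $l$ orbits if $3\mid l$.

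### Method

Let $X$ be the variety of all twists of $H$. In §4 we show that each family $J_B(\lambda)$ sweeps out an entire connected component of $X$, and that these components are distinct. In §§5–6 we show that $X$ has at most $|\mathrm{Alt}|$ components. The key to this bound is that a generic $G$-translate of any twist has a semisimple Galois object.

The cohomology computation extends that of [N1]. The use of modules over a Galois object goes back to Movshev [Mov], and the homological use of the Galois map to Ştefan [St]. The description of comodule algebras by generators follows the approach of [EO] and [Mo].

Limits, connectedness and properness refer to the classical topology.

## 2. Preliminaries

### Standard facts

**(F1)** ([DK], [DKP], [BG2, III.6].) Let $\mathcal U$ be the De Concini–Kac algebra. Its subalgebras $\mathcal U^\pm$ are presented by the quantum Serre relations. They are free of rank $l^N$ over the polynomial algebras $Z^+=\mathbb C[E_\beta^l]$ and $Z^-=\mathbb C[F_\beta^l]$, where $\beta$ runs over the positive roots. The $Z^\pm$ and the $K_i^{\pm l}$ generate a central Hopf subalgebra $Z_0$, and $H$ is the quotient of $\mathcal U$ by the augmentation ideal of $Z_0$. We have $H=u^-\otimes\mathbb C\Lambda\otimes u^+$.

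**(F2)** (Lusztig, Rosso, Müller; see [AS1], [AS2].) The algebras $u^\pm$ are the Nichols algebras of the braiding matrices $(q^{\pm(\alpha_i,\alpha_j)})$.

We use the usual skew derivations of the free algebra on $\Pi$. For a word $w=j_1\cdots j_n$, let $w_{\hat k}$ be $w$ with its $k$-th letter deleted, and put
$$\partial_iw=\sum_{k:\,j_k=i}q^{(\alpha_i,\sum_{a<k}\alpha_{j_a})}w_{\hat k},\qquad\partial'_iw=\sum_{k:\,j_k=i}q^{(\alpha_i,\sum_{a>k}\alpha_{j_a})}w_{\hat k}.$$
They kill the Serre polynomials, so they act on $\mathcal U^\pm$. They also kill $Z^\pm$. This follows from centrality, the identity
$$[E_i,p(F)]=\big(K_i(\partial_ip)(F)-(\partial_i'p)(F)K_i^{-1}\big)/(q_i-q_i^{-1}),$$
and its analogue for $p(E)$. By (F2), the common kernel of the $\partial_i$ on $u^-$ is $\mathbb C$.

The Serre polynomial for $(i,j)$ has degree $\gamma=s_i(\alpha_j-\alpha_i)$. So (1) gives
$$q^{(\gamma,\gamma)}\neq1\quad\text{for every Serre degree }\gamma.\tag{5}$$

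**(F3)** ([DL], [BG2, III.7], [BG1, §2].) Let $\mathbf U$ be Lusztig's divided power algebra, and $\mathcal O=\mathcal O_q(G)$ the quantized coordinate algebra, so that $H\subset\mathbf U\subset\mathcal O^*$. Quantum Frobenius embeds $Z=\mathcal O(G)$ in $\mathcal O$ as a central Hopf subalgebra. The algebra $\mathcal O$ is free of finite rank over $Z$, and its fibre at $1\in G$ is $H^*$. Moreover $\mathcal O$ has finite global dimension.

**(F4)** ([L, Ch. 4 and 32].) There is a unit $R\in(\mathcal O\otimes\mathcal O)^*$ with $R\Delta(v)=\Delta^{\rm op}(v)R$ for all $v\in\mathcal O^*$. It is a sum of components of biweights $(\nu,-\nu)$ with $\nu\ge0$. The components with $\nu=\alpha_i$ are nonzero.

**(F5)** (See [N1, §4].) The graded dual of $\mathbf U^\pm$ is a De Concini–Kac algebra, and hence is generated in degree one. Consequently, if $\xi\in\mathbb C\Lambda\,\mathbf U^\pm$ has weight $\gamma$ with $|\mathrm{ht}\,\gamma|\geq2$, and $\Delta\xi$ has only components of biweights $(\gamma,0)$ and $(0,\gamma)$, then $\xi=0$.

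### The extended gauge group

For $g\in G$ let $\mathcal O_g=\mathcal O/\mathfrak m_g\mathcal O$. Convolution maps $\mathcal O_g^*\times\mathcal O_{g'}^*$ to $\mathcal O_{gg'}^*$. So the functionals $v\in\bigcup_g\mathcal O_g^*$ with $v(1)=1$ form an affine algebraic monoid, which is an affine bundle over $G$.

Let $\mathbb G$ be its group of units. It is an algebraic group and is open in the monoid. The projection $\pi:\mathbb G\to G$ therefore has open image, so it is surjective. Its kernel is the gauge group $\mathsf H=\{v\in H^\times:\epsilon(v)=1\}$. In particular $\mathbb G$ is connected.

If $\pi(v)=g$, then $\Delta(v)\in(\mathcal O_g\otimes\mathcal O_g)^*$, because $Z$ is central. Hence (2) defines an algebraic action of $\mathbb G$ on $X$. Conjugation by $v$ is a Hopf isomorphism $H^J\to H^{v\cdot J}$. With $R^J=J_{21}^{-1}RJ$, (F4) gives
$$R^{v\cdot J}=(v\otimes v)R^J(v\otimes v)^{-1}.\tag{6}$$

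We use two kinds of elements of $\mathbb G$.

* For $t\in T$, let $\hat t$ act by $\mu(t)$ on vectors of weight $\mu$. Then $\hat t$ is grouplike and $\pi(\hat t)=t^l$. These elements form a torus $\hat T\cong T$ containing $\Lambda$. Conjugation by $\hat T$ gives the weight grading.
* The elements $\exp(cE_i^{(l)})$ and $\exp(cF_i^{(l)})$ lie over $\exp(ce_i)$ and $\exp(cf_i)$. Indeed, $E_i^{(l)}$ acts on $\mathrm{Fr}^*V\otimes V'$ as $e_i\otimes1+1\otimes E_i^{(l)}$, and similarly for $F_i^{(l)}$.

The induced action of $G$ on $\mathrm{Tw}(H)=X/\mathsf H$ is thus the one in [N1] and [N2], which is given on root subgroups by gauging with these exponentials.

Let $\mathbf U_S\subseteq\mathbf U$ be the parabolic subalgebra, and let $\mathcal O_S$ be the image of $\mathcal O$ in $\mathbf U_S^*$. The image of $Z$ in $\mathcal O_S$ is $\mathcal O(G_S)$ [AG, §2.1].

We have $H\cap\mathcal O_S^*=H_S$. Indeed, this intersection is a Hopf subalgebra containing $H_S$, so it is generated by $H_S$ and some of the $F_j$ (Müller; see [AG, §1]). If $j\notin S$, then $F_j$ moves the highest weight line of the Weyl module $V(\omega_j)$, whereas $\mathcal O_S^*$ preserves that line.

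It follows that $\mathbb G_S=\mathbb G\cap\mathcal O_S^*$ is an extension of $G_S$ by the gauge group $\mathsf H\cap H_S$. It acts on the variety $X_S$ of twists of $H_S$, and this gives the action of $G_S$ on $\mathrm{Tw}(H_S)$.

## 3. Cohomology and the twists $J_B(\lambda)$

Fix $B\in\mathrm{Alt}$.

**Lemma 3.1.** *The linked pairs form the graph of a Belavin–Drinfeld triple.*

*Proof.* Let $(i,j)$ and $(i',j')$ be linked. Evaluate (4) for the first pair at $\nu=\alpha_{j'}-\alpha_{i'}$, and for the second at $\nu=\alpha_j-\alpha_i$. Multiplying the two equations gives
$$(\alpha_i,\alpha_{i'})\equiv(\alpha_j,\alpha_{j'})\pmod l.$$
This also applies when the two pairs coincide. Hence $\alpha_i-\alpha_{i'}$ and $\alpha_j-\alpha_{j'}$ have congruent squared lengths, and (1) shows that $i=i'$ if and only if $j=j'$. The two sides of the displayed congruence then differ by at most $4$, so they are equal.

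If $C\subseteq\Pi$ were a cycle, multiplying (4) around it would give $q^{2(\sum_{j\in C}\alpha_j,\nu)}=1$ for all $\nu$. This fails for $\nu=\omega_j$ with $j\in C$. ∎

Since there are no cycles, the $\gamma_j$ are linearly independent. For the same reason we can fix a cocharacter $h:\mathbb C^\times\to\hat T$ with
$$\langle\alpha_i,h\rangle>0\quad(i\in\Pi),\qquad\langle\gamma_j,h\rangle>0\quad(j\in I_B).$$

Consider the normalized cobar complex $((\ker\epsilon)^{\otimes n},d)$ of $H^B$. In low degrees,
$$dx=1\otimes x-\Delta^Bx+x\otimes1,\qquad dz=1\otimes z-(\Delta^B\otimes1)z+(1\otimes\Delta^B)z-z\otimes1.$$
Its cohomology is $\mathcal H^n=\mathrm{Ext}^n_{(H^B)^*}(\mathbb C,\mathbb C)$.

Give $u^-_{-\beta'}\mathbb C\Lambda u^+_\beta$ the *bidegree* $(\beta,\beta')$; its weight is $\beta-\beta'$. The coproduct $\Delta^B$ preserves bidegree, so the complex is bigraded. The complex of $H_S^B$ is the direct summand on which $\beta'$ is supported in $S$.

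**Lemma 3.2.**

1. $\mathcal H^1=0$.
2. *$\mathcal H^2$ has dimension $1$ in bidegree $(\alpha_i,\alpha_j)$ when $(i,j)$ is linked. It has dimension at most $1$ in bidegrees $(l\beta,0)$ and $(0,l\beta)$ for each positive root $\beta$. It vanishes in all other bidegrees.*
3. *$\mathcal H^3$ vanishes in all weights of height $0$.*

*Proof.* Part 1 holds because a finite-dimensional Hopf algebra in characteristic zero has no nonzero primitive elements.

Replacing the relation for $[E_i,F_j]$ by $[E_i,F_j]=0$ does not change the coalgebra $H^B$, so we make this replacement. Define $b_\beta\in\Lambda$ by $\nu(b_\beta)=B(\beta,\nu)$. Put $E_i'=E_ib_{\alpha_i}$ and $F_j'=F_jK_jb_{\alpha_j}^{-1}$. Then
$$\Delta^BE_i'=E_i'\otimes1+K_ib_{\alpha_i}^2\otimes E_i',\qquad\Delta^BF_j'=F_j'\otimes1+K_jb_{\alpha_j}^{-2}\otimes F_j'.$$
So the Hopf algebra is a bosonization $\mathcal R\#\mathbb C\Lambda$, where $\mathcal R$ has dimension $l^{2N}$ and is generated by the primitive elements $E_i',F_j'$.

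Since $B$ is alternating, their braiding matrix is twist-equivalent to the matrix with diagonal blocks $(q^{(\alpha_i,\alpha_j)})$ and $(q^{-(\alpha_i,\alpha_j)})$ and all other entries $1$. Twist-equivalent matrices have Nichols algebras that differ by a bicharacter twist [AS1, §3]. By (F2) and a dimension count, $\mathcal R$ is a Nichols algebra. Its dual $\mathcal R^*$ is therefore a bicharacter twist of the multigraded algebra $u^+\otimes u^-$.

Such a twist does not change the multigraded dimensions of Ext. Taking invariants under the character group of $\Lambda$, we identify $\mathcal H^\bullet$ with the part of
$$\mathrm{Ext}^\bullet_{u^+}(\mathbb C,\mathbb C)\otimes\mathrm{Ext}^\bullet_{u^-}(\mathbb C,\mathbb C)$$
in those bidegrees $(\beta,\beta')$ for which $K_{\beta+\beta'}\,b_{\beta-\beta'}^2=1$.

For $u^\pm$, the space $\mathrm{Ext}^1$ is dual to the generators, and $\mathrm{Ext}^2$ is dual to a minimal space of relations. The Serre relations and the $l$-th powers of root vectors generate all relations. For the bidegree $(\alpha_i,\alpha_j)$, the invariance condition is exactly (4). For a Serre degree $\gamma$, evaluating the character $\gamma$ on the condition gives $q^{(\gamma,\gamma)}=1$, contrary to (5). This proves part 2.

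Finally, $\mathrm{Ext}^0$ lies in height $0$, $\mathrm{Ext}^1$ in height $1$, and $\mathrm{Ext}^a$ in heights $\ge a$. So when $a+b=3$, the two factors of $\mathrm{Ext}^a\otimes\mathrm{Ext}^b$ have different heights. This proves part 3. ∎

For each $j\in I_B$, choose a cocycle $z_j$ of bidegree $(\alpha_{\tau_Bj},\alpha_j)$ with nonzero class.

**Proposition 3.3.** *There is a polynomial family of twists*
$$J_B(\lambda)=B\Big(1+\sum_j\lambda_jz_j+\sum_{n\in\mathbb N^{I_B},\,|n|\ge2}\lambda^nz_n\Big),$$
*where $z_n\in H_{\operatorname{supp}n}^{\otimes2}$ has weight $\sum n_j\gamma_j$. In particular $\hat t\cdot J_B(\lambda)=J_B(t\lambda)$, and $J_B(\lambda)\in X_S$ whenever $\operatorname{supp}\lambda\subseteq S$.*

*Proof.* An element $B\mathcal F$ is a twist of $H$ if and only if $\mathcal F$ is a twist of $H^B$. Suppose that $\mathcal F$ has been constructed in $\lambda$-degrees $<k$, where $k\ge2$, and satisfies the twist equation in those degrees. Write
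$$\mathcal F_{23}^{-1}(1\otimes\Delta^B)(\mathcal F)^{-1}(\Delta^B\otimes1)(\mathcal F)\mathcal F_{12}=1+\sum_{|n|=k}\lambda^no_n+\cdots.$$
The pentagon identity for this associator gives $do_n=0$.

The cocycle $o_n$ lies in $H_{\operatorname{supp}n}^{\otimes3}$, and its weight $\sum n_j\gamma_j$ has height $0$. By Lemma 3.2(3), $o_n=dz_n$ for some $z_n$ of the required form. Adding $\sum\lambda^nz_n$ to $\mathcal F$ cancels the terms $o_n$.

The resulting series terminates because $H\otimes H$ has finitely many weights. It is invertible because $\mathcal F-1$ has positive $h$-degree, and so is nilpotent. ∎

We fix one such family for each $B$. Everything below holds for any choice.

## 4. Each $B$ gives a connected component

Define the connected homogeneous vector bundle
$$M_{B,S}=(\mathbb G_S\times\mathbb C^{I_B\cap S})/\hat T,\qquad[v\hat t,\lambda]=[v,t\lambda].$$
Consider the equivariant map $\Phi:M_{B,S}\to X_S$ given by $\Phi[v,\lambda]=v\cdot J_B(\lambda)$. Put $m_0=[1,0]$ and $M_B=M_{B,\Pi}$.

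**Proposition 4.1.** *The map $\Phi:M_{B,S}\to X_S$ is a local analytic isomorphism.*

*Proof.* Let $N_S$ be the number of positive roots supported in $S$. Tangent vectors to $X_S$ at $B$ have the form $Bz$, with $z$ a normalized 2-cocycle. So Lemma 3.2 gives
$$\dim T_BX_S\le(\dim H_S-1)+N+N_S+|I_B\cap S|=\dim M_{B,S}.\tag{7}$$

The differential of $\Phi$ at $m_0$ is
$$(\xi,\lambda)\mapsto B\Big(-d\xi+\sum\lambda_jz_j\Big),\qquad\xi\in\mathrm{Lie}\,\mathbb G_S/\mathrm{Lie}\,\hat T,$$
where $d\xi$ is defined by the same formula as before. We show that it is injective, working one weight at a time.

The weights of $\hat T$ on $\mathrm{Lie}\,\mathbb G/\mathrm{Lie}\,\mathsf H=\mathfrak g$ are $0$ and the $l\beta$, for roots $\beta$. None of these is a $\gamma_j$. So in weight $\gamma_j$ we have $\xi\in H$, and $d\xi=\lambda_jz_j$ forces $\lambda_j=0$. It remains to solve $d\xi=0$. Since $\mathcal H^1=0$, it suffices to show that $\xi\in H+\mathrm{Lie}\,\hat T$. This is automatic except in the weights $l\beta$.

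Let $\beta>0$; the negative case is symmetric. Write $\xi=c\,\xi_\beta+x$, where $x\in H$ and $\xi_\beta\in\mathbf U^+$ is an iterated commutator of the $E_i^{(l)}$ lifting a root vector of $\mathfrak g$. Then $dx=-c\,d\xi_\beta$ lies in $H_\emptyset^{\otimes2}$. Hence $dx=dx^+$, where $x^+$ is the component of $x$ in $H_\emptyset$. So $c\xi_\beta+x^+$ is $\Delta^B$-primitive. Conjugation by $B$ preserves biweights, so this element vanishes by (F5). Therefore $c=0$.

Injectivity and (7) show that $X_S$ is smooth at $B$ and that $\Phi$ is a local isomorphism at $m_0$. The set of points where $\Phi$ is a local isomorphism is open and $\mathbb G_S$-stable. Every orbit closure contains $m_0$, since $h(t)[1,\lambda]\to m_0$ as $t\to0$. So this set is all of $M_{B,S}$. ∎

**Lemma 4.2.** *If $m\in M_B$ and $\Phi(m)=B'\in\mathrm{Alt}$, then $B'=B$ and $m=m_0$.*

*Proof.* Write $m=[v,\lambda]$. The connected group $\hat T$ fixes $B'$ and the fibres of $\Phi$ are discrete, so $\hat T$ fixes $m$. The stabilizer of $m$ is $v\{\hat t:t\lambda=\lambda\}v^{-1}$, of dimension $r-|\operatorname{supp}\lambda|$. Hence $\lambda=0$ and $v$ normalizes $\hat T$.

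Applying $\pi$, we see that $\pi(v)$ normalizes $T$, and that $v$ acts on $\hat T$ by the corresponding Weyl group element $w$. By (6), $v\otimes v$ conjugates $R^B$ to $R^{B'}$. Both have the same biweights as $R$. So (F4) gives $w\alpha_i\ge0$ for all $i$, and $w=1$.

Thus $v$ preserves weight spaces. It acts on the highest weight line of $V(\mu)$ by a scalar $c(\mu)$. Apply $\Delta(v)B=B'(v\otimes v)$ to a tensor product of highest weight vectors. This gives
$$c(\mu+\nu)B(\mu,\nu)=B'(\mu,\nu)c(\mu)c(\nu).$$
So $B'/B$ is both symmetric and alternating. Since $l$ is odd, $B'=B$.

Finally $\pi(v)\in T$, so $v=\hat ta$ with $a\in\mathsf H$ and $a\cdot B=B$. This says that $a$ is grouplike in $H^B$. That Hopf algebra is generated by $\Lambda$ and skew-primitive elements, so $a\in\Lambda$. Hence $v\in\hat T$. ∎

**Proposition 4.3.** *The map $\Phi:M_B\to X$ is proper.*

*Proof.* Grade $H$ by $h$. Put
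$$\mathbb G^+=\{v:\lim_{t\to0}h(t)vh(t)^{-1}=1\},\qquad M^+=\{m:\lim_{t\to0}h(t)m=m_0\}.$$
The group $\mathbb G^+$ contains $1+H_{>0}$ and the $\exp(cE_i^{(l)})$, so its image in $G$ contains $U$. The set $M^+$ is $\mathbb G^+$-stable and contains every $[1,\lambda]$. Also $\Phi(M^+)\subseteq B+(H\otimes H)_{>0}$.

Suppose that $\Phi(m_n)$ converges in $X$. We must find a convergent subsequence of $(m_n)$. We may pass to subsequences, and we may translate $(m_n)$ by a convergent sequence in $\mathbb G$.

By the Iwasawa decomposition, $G=KUT$ with $K$ compact. Convergent sequences in $G$ lift to convergent sequences in $\mathbb G$. So we may assume
$$m_n=a_nm_n^+,\qquad a_n\in\mathsf H,\quad m_n^+\in M^+.$$
Write $J_n=\Phi(m_n^+)$ and $J=\lim a_n\cdot J_n$.

*Step 1: reduction to $a_n\in H_{\ge0}$.* Consider the flags $C_n^k=H_{\ge k}\,a_n^{-1}$ in $H$. After passing to a subsequence, they converge to a flag $C^\bullet$. We have
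$$\Delta(xa_n^{-1})(a_n\cdot J_n)=\Delta(x)J_n(a_n^{-1}\otimes a_n^{-1}),$$
and $J_n$ has only nonnegative degrees. Passing to the limit gives
$$H_{\ge i}C^k\subseteq C^{i+k},\qquad\Delta(C^k)J\subseteq\sum_iC^i\otimes C^{k-i},\qquad\dim C^k=\dim H_{\ge k}.$$

Let $C$ denote the left module $H$ with the filtration $C^\bullet$. The map
$$H\otimes C\to C\otimes C,\qquad x\otimes c\mapsto(x\otimes1)\Delta(c)J,$$
is bijective, filtered, and $H$-linear for the actions on the first factors. Corresponding filtration pieces have equal dimensions. So it induces an isomorphism of graded $H$-modules
$$H\otimes\mathrm{gr}\,C\cong\mathrm{gr}\,C\otimes\mathrm{gr}\,C,$$
in which the second factors are multiplicity spaces.

By Krull–Schmidt, the split Grothendieck group of finite-dimensional graded $H$-modules is free over $\mathbb Z[s^{\pm1}]$, where $s$ is the shift. We can therefore cancel the graded dimension of the multiplicity space. Thus $\mathrm{gr}\,C\cong H$ as graded modules.

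Lift a generator of degree $0$ to $c\in C^0$. Then $Hc=H$, so $c$ is a unit. Choose $c_n\in C_n^0$ converging to $c$, and rescale so that all counits are $1$. Then $c_na_n\in H_{\ge0}$. Translating by $c_n$, we may assume $a_n\in H_{\geq0}$.

*Step 2: reduction to $a_n=1$.* Absorbing a factor from $1+H_{>0}$ into $m_n^+$, we may assume $a_n\in H_0$. Taking degree-zero parts, we see that $a_n\cdot B$ converges to a unit. Now
$$a_n\otimes a_n=(a_n\cdot B)^{-1}\Delta(a_n)B,\qquad a_n^{-1}\otimes a_n^{-1}=B^{-1}\Delta(a_n^{-1})(a_n\cdot B).$$
These identities give $\|a_n^{\pm1}\|^2\le\mathrm{const}\cdot\|a_n^{\pm1}\|$. So a subsequence of $(a_n)$ converges in $\mathsf H$, and we may assume $m_n=m_n^+$.

*Step 3: convergence in $M^+$.* By Proposition 4.1, $\Phi$ has a continuous section $\psi$ near $B$ with $\psi(B)=m_0$. The sequence $J_n$ converges in $B+(H\otimes H)_{>0}$. So there is $t_0>0$ such that the paths $h(t)\cdot J_n$, $0\le t\le t_0$, and their limit all lie in the domain of $\psi$.

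The paths $h(t)m_n$ and $\psi(h(t)\cdot J_n)$ lift the same path and agree at $t=0$. Hence they coincide. Therefore $m_n=h(t_0)^{-1}\psi(h(t_0)\cdot J_n)$ converges. ∎

A proper local homeomorphism is a finite covering of its image, and that image is open and closed. Lemma 4.2 shows that the covering has degree one and that different $B$ give different images. We conclude:

**Corollary 4.4.** *The map $\Phi$ identifies $M_B$ with a connected component of $X$. These $|\mathrm{Alt}|$ components are distinct.*

## 5. Generic semisimplicity

For $J\in X$, let $D_J$ be $H^*$ with the product $(f*f')(x)=(f\otimes f')(\Delta(x)J)$. The same formula defines an algebra $\mathcal D_J$ on the vector space $\mathcal O$. These are cleft left Galois objects for $H^*$ and $\mathcal O$ respectively [DT].

We recall a general construction. Let $D$ be a left Galois object for a Hopf algebra $L$. This means that
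$$\mathrm{can}:D\otimes D\to L\otimes D,\qquad a\otimes b\mapsto a_{(-1)}\otimes a_{(0)}b,$$
is bijective. Then $\theta(f)=\mathrm{can}^{-1}(f\otimes1)$ defines an algebra map $L\to D^e=D\otimes D^{\rm op}$, and
$$\mathrm{can}\big((a\otimes b)\theta(f)\big)=a_{(-1)}f\otimes a_{(0)}b.$$
Consequently
$$D^e\text{ is a free right }L\text{-module},\qquad D^e\otimes_L\mathbb C\cong D.\tag{8}$$
If $\iota:L\to D$ is a cleaving map with convolution inverse $\iota^{-1}$, then $\theta(f)=\iota(f_{(1)})\otimes\iota^{-1}(f_{(2)})$.

**Proposition 5.1.** *For every $J\in X$ there is $v\in\mathbb G$ such that $D_{v\cdot J}$ is semisimple.*

*Proof.* By (F3), the trivial $\mathcal O$-module has a projective resolution of finite length. Apply $\mathcal D_J^e\otimes_{\mathcal O}-$. By (8) we obtain a projective bimodule resolution of $\mathcal D_J$ of finite length. So $\mathcal D_J$ has finite global dimension.

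For $z\in Z$ we have $z*f=f*z=zf$. Thus $\mathcal D_J$ is a finite free $Z$-algebra. Its fibre at $g=\pi(v)$ is $D_{v\cdot J}$. Indeed, $x\mapsto xv$ is a bijection $H\to\mathcal O_g^*$, and
$$\Delta(xv)J=\Delta(x)(v\cdot J)(v\otimes v).$$

Galois objects of finite-dimensional Hopf algebras are Frobenius algebras [KT]. Lift a Frobenius form on one fibre to a $Z$-linear form on $\mathcal D_J$. Its Gram determinant is nonzero, so the generic fibre $\mathcal D_J\otimes_Z\mathrm{Frac}\,Z$ is Frobenius.

The generic fibre also has finite global dimension, being a central localization of $\mathcal D_J$. A self-injective algebra of finite global dimension is semisimple. In characteristic zero its trace form is then nondegenerate. So the fibres are semisimple over a nonempty open subset of $G$. ∎

## 6. Counting components

### Matrix comodule algebras determine twists

Let $A\cong\mathrm{Mat}_n(\mathbb C)$ be a right $H$-comodule algebra, with coaction $\varrho$. By the Skolem–Noether argument, there is a unit $W\in A\otimes H$ with
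$$\varrho(a)=W(a\otimes1)W^{-1},\qquad(1\otimes\epsilon)W=1.$$
It is unique up to right multiplication by $1\otimes\mathsf H$.

Coassociativity says that $(1\otimes\Delta)(W)^{-1}W_{12}W_{13}$ centralizes $A$. Hence
$$W_{12}W_{13}=(1\otimes\Delta)(W)\,J_{23}\tag{9}$$
for a unit $J\in H\otimes H$. Expanding $W_{12}W_{13}W_{14}$ in two ways shows that $J$ is a twist. Changing $W$ changes $J$ by a gauge transformation. So $A$ determines a connected component $\mathrm{comp}(A)$ of $X$.

This component is locally constant in a continuous family $\varrho_\sigma$ of coactions on $\mathrm{Mat}_n(\mathbb C)$. Indeed, near $\sigma_0$ we can use the matrix units $\mathsf e_{ij}$ to choose $W$ continuously:
$$W_\sigma=\Big(\sum_k\varrho_\sigma(\mathsf e_{k1})\varrho_{\sigma_0}(\mathsf e_{1k})\Big)W_{\sigma_0}.$$

**Proposition 6.1.** *The variety $X$ has at most $|\mathrm{Alt}|$ connected components.*

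*Proof.* The group $\mathbb G$ is connected. So by Proposition 5.1, any given component contains a twist $J$ with $D_J$ semisimple.

Let $V$ be a simple $D_J$-module and put $A=\mathrm{End}_{\mathbb C}V$. The action is an invertible element $W\in A\otimes H$ satisfying (9). Thus $\varrho(a)=W(a\otimes1)W^{-1}$ makes $A$ a comodule algebra, and $\mathrm{comp}(A)$ is the given component.

The corresponding $H^*$-module structure on $A$ is the restriction of its $D_J^e$-module structure along $\theta$. Every $D_J^e$-module is injective, and by (8) restriction preserves injectivity. Hence $A$ is an injective $H$-comodule.

We now deform $A$ to a standard comodule algebra.

*Step 1: the socle.* For $\kappa\in\Lambda$ put $A_\kappa=\{a:\varrho(a)=a\otimes\kappa\}$. If $a\in A_\kappa$, then $W(a\otimes1)=(a\otimes\kappa)W$, so $\ker a$ is a submodule of $V$. Hence nonzero elements of $A_\kappa$ are invertible. Also $A_1=\mathbb C$ by Schur's lemma.

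The socle $A^0=\bigoplus_\kappa A_\kappa$ of the comodule $A$ is therefore a twisted group algebra $\bigoplus_{\kappa\in\Gamma}\mathbb Ce_\kappa$ of a subgroup $\Gamma\subseteq\Lambda$. The injective hull of each simple $H$-comodule has dimension $\dim H/|\Lambda|=l^{2N}$. So
$$\dim A=|\Gamma|\,l^{2N}.\tag{10}$$

*Step 2: generators.* Put $\tilde E_i=E_iK_i^{-1}$. These elements satisfy the Serre relations. By injectivity, the unit map $\mathbb C\to A$ extends to the subcomodules $\mathbb C+\mathbb C\tilde E_i$ and $\mathbb C+\mathbb CF_i$ of $H$. This gives $x_i,y_i\in A$ with
$$\varrho(x_i)=x_i\otimes K_i^{-1}+1\otimes\tilde E_i,\qquad\varrho(y_i)=y_i\otimes K_i^{-1}+1\otimes F_i.\tag{11}$$

The group $\Gamma$ acts on the affine space of choices of $x_i$ by $x\mapsto\alpha_i(\kappa)^{-1}e_\kappa xe_\kappa^{-1}$, and similarly for $y_i$. By averaging we arrange that
$$e_\kappa x_i=\alpha_i(\kappa)x_ie_\kappa,\qquad e_\kappa y_i=\alpha_i(\kappa)^{-1}y_ie_\kappa.\tag{12}$$

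For words $w,w'$ we have
$$\varrho\big(w(y)w'(x)e_\kappa\big)=e_\kappa\otimes w(F)w'(\tilde E)\kappa+\cdots,$$
where the remaining terms have fewer letters $E,F$ in the second factor. Let $w,w'$ run through monomial bases of $u^-,u^+$. By triangular decomposition, the resulting $|\Gamma|l^{2N}$ elements $w(y)w'(x)e_\kappa$ are linearly independent. By (10) they form a basis of $A$.

*Step 3: relations.* Let $p$ be a Serre polynomial of degree $\gamma$. Put $c_i=q_i^2/(q_i-q_i^{-1})$ and
$$a_{ij}=x_iy_j-q^{(\alpha_i,\alpha_j)}y_jx_i-\delta_{ij}c_i.$$
The following identities are formal consequences of (11):
$$\varrho(p(x))=p(x)\otimes K_\gamma^{-1},\quad\varrho(p(y))=p(y)\otimes K_\gamma^{-1},\quad\varrho(a_{ij})=a_{ij}\otimes K_i^{-1}K_j^{-1}.\tag{13}$$
The first two are the usual skew-primitivity of Serre elements. In the third, the mixed terms cancel and one uses
$$\tilde E_iF_j-q^{(\alpha_i,\alpha_j)}F_j\tilde E_i=\delta_{ij}c_i(1-K_i^{-2}).$$

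If $p(x)\ne0$, then $p(x)$ is a multiple of $e_\kappa$ with $\kappa=K_\gamma^{-1}$, so it commutes with $e_\kappa$. By (12) this forces $q^{(\gamma,\gamma)}=1$, contradicting (5). Thus the $x_i$ satisfy the Serre relations, and so do the $y_i$.

Moreover $a_{ij}\in A_{K_i^{-1}K_j^{-1}}$, and (12) gives
$$e_\kappa a_{ij}e_\kappa^{-1}=(\alpha_i-\alpha_j)(\kappa)\,a_{ij}.\tag{14}$$

*Step 4: a flat family.* Now regard the $a_{ij}$ as fixed elements of $A^0$. Let $\tilde A$ be the $\mathbb C[s]$-algebra generated by $A^0$ and symbols $x_i,y_i$, subject to (12), the Serre relations, and
$$x_iy_j-q^{(\alpha_i,\alpha_j)}y_jx_i=\delta_{ij}c_i+s\,a_{ij}.$$

First omit the Serre relations. Then the elements $w(y)w'(x)e_\kappa$, for all words $w,w'$, form a $\mathbb C[s]$-basis by the diamond lemma. The only nontrivial overlap is $e_\kappa x_iy_j$, and it is resolved by (14).

For a homogeneous polynomial $p$ of degree $\beta$, commuting one letter at a time gives
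$$x_ip(y)-q^{(\alpha_i,\beta)}p(y)x_i=c_i(\partial_ip)(y)+s\sum_jq^{(\alpha_i,\beta-\alpha_j)}(\partial_j'p)(y)\,a_{ij},$$
$$p(x)y_j-q^{(\alpha_j,\beta)}y_jp(x)=c_j(\partial'_jp)(x)+s\sum_iq^{(\alpha_j,\beta-\alpha_i)}a_{ij}\,(\partial_ip)(x).$$
The operators $\partial_i,\partial_i'$ preserve the Serre ideal. So imposing the Serre relations gives a vector space decomposition
$$\tilde A\cong\mathcal U^-\otimes\mathcal U^+\otimes A^0[s].$$

The same operators kill $Z^\pm$, and the weights of $Z^\pm$ lie in $lQ$. So these formulas and (12) show that $Z^\pm$ are central in $\tilde A$. Hence $\tilde A$ is free of rank $|\Gamma|l^{2N}$ over the affine space
$$\Sigma=\operatorname{Spec}\big(Z^-\otimes Z^+\otimes\mathbb C[s]\big).$$

By (13), the formulas (11) and $\varrho(e_\kappa)=e_\kappa\otimes\kappa$ define a $\mathbb C[s]$-linear coaction on $\tilde A$.

The subalgebras generated by the $y_i$ and by the $x_i$ are, as comodule algebras, the right coideal subalgebras of $\mathcal U$ generated by the $F_i$ and by the $\tilde E_i$. Under these identifications the copies of $Z^\pm$ lie in the Hopf subalgebra $Z_0$, which maps to $H$ through its counit. So they are coinvariant.

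The fibres $A(\sigma)$, $\sigma\in\Sigma$, therefore form an algebraic family of $H$-comodule algebras. By Steps 2 and 3, $A$ is a quotient of $\tilde A/(s-1)$. The centre acts on $A$ by scalars, so by (10), $A$ is one of the fibres.

*Step 5: the special fibre.* Let $A^\flat$ be the fibre at the origin, where $s$ and all $l$-th powers of root vectors vanish. In $A^\flat$ the $x_i,y_i$ generate a subalgebra $\mathcal B$ of dimension $l^{2N}$, a truncation of Kashiwara's $q$-boson algebra.

The algebra $\mathcal B$ acts on $\mathcal B/\sum\mathcal Bx_i=u^-$. Here $y_i$ acts by left multiplication and $x_i$ acts by $c_i\partial_i$. By (F2), every nonzero submodule contains $1$, so this module is simple. Comparing dimensions gives $\mathcal B=\mathrm{End}(u^-)$.

Let $d_\kappa\in\mathcal B$ be the operator of conjugation by $\kappa$ on $u^-$. The elements $d_\kappa^{-1}e_\kappa$ centralize $\mathcal B$ and multiply in the same way as the $e_\kappa$. Thus
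$$A^\flat\cong\mathrm{End}(u^-)\otimes A^0$$
as algebras. In particular $A^\flat$ is semisimple.

*Step 6: conclusion.* The set $\Sigma^{ss}$ of points with semisimple fibre is Zariski open in $\Sigma$, and hence connected. It contains the points corresponding to $A$ and to $A^\flat$.

Semisimple algebras are rigid, so the family of algebras is locally trivial over $\Sigma^{ss}$. All these fibres are therefore matrix algebras. It follows that $A^0$ is simple and that $\mathrm{comp}(A)=\mathrm{comp}(A^\flat)$.

The comodule algebra $A^\flat$ depends only on the $\Lambda$-graded algebra $A^0$. That algebra is determined by $\Gamma$ and its alternating commutator form, which is nondegenerate because $A^0$ is simple. So the number of components is at most the number of pairs consisting of a subgroup $\Gamma\subseteq\Lambda$ and a nondegenerate alternating form on $\Gamma$.

There are exactly $|\mathrm{Alt}|$ such pairs. An alternating form on $\Lambda^\vee$ descends to a nondegenerate form on a unique quotient $\Gamma^\vee$, and nondegenerate forms on $\Gamma^\vee$ correspond bijectively to those on $\Gamma$. ∎

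Corollary 4.4 and Proposition 6.1 together give the classification for $u_q(\mathfrak g)$.

**Theorem 6.2.** *The map $\Phi:\bigsqcup_{B\in\mathrm{Alt}}M_B\to X$ is an isomorphism of complex manifolds.*

## 7. Parabolic subalgebras and the proof of Theorem 1

**Lemma 7.1.** *The closure of every $\mathbb G_S$-orbit in $X_S$ meets $\mathrm{Alt}$.*

*Proof.* Choose a cocharacter $h_S$ of $\hat T$ with $\langle\alpha_i,h_S\rangle=0$ for $i\in S$ and $\langle\alpha_i,h_S\rangle>0$ for $i\notin S$. In this proof, degrees refer to $h_S$. The algebra $H_S$ is nonnegatively graded, and its degree-zero part is the Levi subalgebra $H_S^0$. Replacing $J\in X_S$ by $\lim_{t\to0}h_S(t)\cdot J$, we may assume $J\in H_S^0\otimes H_S^0$.

By Theorem 6.2, $J=v\cdot J_B(\lambda)$ for some $v\in\mathbb G$, and the stabilizer of $J_B(\lambda)$ lies in $\hat T$. So $h'=v^{-1}h_Sv$ is a cocharacter of $\hat T$.

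By (F4), $R^J$ has only nonnegative $h_S$-degrees in its first tensor factor. By (6), $R^{J_B(\lambda)}$ has only nonnegative $h'$-degrees in its first factor. Its component of total weight zero is $R^B$, in which the biweights $(\alpha_i,-\alpha_i)$ occur. Hence $h'$ is dominant.

The dominant cocharacters $\pi h'$ and $\pi h_S$ are conjugate in $G$, so they are equal. Thus $h'=h_S$, and $v$ centralizes $h_S$.

It follows that $\pi(v)$ lies in the Levi subgroup of $G_S$. So $v=v_1a$, where $v_1\in\mathbb G_S$ is a product of elements of $\hat T$ and of exponentials $\exp(cE_j^{(l)})$, $\exp(cF_j^{(l)})$ with $j\in S$, and $a\in\mathsf H$ has degree zero. Replacing $J$ by $v_1^{-1}\cdot J$, which again lies in $H_S^0\otimes H_S^0$, we have
$$J=a\cdot J_B(\lambda),$$
with both $a$ and $J_B(\lambda)$ of degree zero.

Let $\chi:H\to H_S^0$ be the projection onto the bidegrees supported in $S$. It is a $\hat T$-equivariant coalgebra map.

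The map $\chi^{\otimes k}$ is multiplicative on the degree-zero part of $H^{\otimes k}$, by the usual Harish-Chandra argument. Namely, by triangular decomposition its kernel there is the degree-zero part of the left ideal generated by the $E_i$, $i\notin S$, multiplied on the right by $(u^+)^{\otimes k}$. It is also the degree-zero part of the analogous right ideal for the $F_i$. So the kernel is a two-sided ideal of the degree-zero part.

Applying $\chi\otimes\chi$ gives $J=\chi(a)\cdot(\chi\otimes\chi)(J_B(\lambda))$. Therefore $h(t)\chi(a)^{-1}\cdot J\to B$ as $t\to0$. ∎

*Proof of Theorem 1.* Consider $\Phi:\bigsqcup_BM_{B,S}\to X_S$. It is injective by Theorem 6.2, since $M_{B,S}\subseteq M_B$. By Proposition 4.1 its image is open. The image is also $\mathbb G_S$-stable and contains $\mathrm{Alt}$. By Lemma 7.1 it is all of $X_S$.

Dividing by the gauge group $\ker(\mathbb G_S\to G_S)$ and using $\pi(\hat t)=t^l$ gives the stated bijection. Since the $\gamma_j$ are linearly independent, the $T$-orbit of $\lambda$ is determined by its support. ∎

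## 8. Proof of Corollary 2

**Part 1.** Injectivity of $\mathrm{Tw}(H_S)\to\mathrm{Tw}(H)$ is immediate from Theorem 1. For $S=\emptyset$ the parameter space attached to each $B$ is $G_\emptyset/T\cong U$.

**Part 3.** A Hopf algebra as in the statement is isomorphic to a twist of $H_S$ [NS, Theorem 2.2]. Twists in one $\mathbb G_S$-orbit give isomorphic Hopf algebras. Now apply Theorem 1.

**Part 2.** Theorem 1 proves (3) for the twists $J_B(\lambda)$. It remains to identify the orbits of Negron's explicit twists.

These twists $J_{\tau,\mathtt S}$ [N2, Theorem I] are indexed by a triple $\tau:I\to\Pi$ and an alternating solution $\mathtt S$ of his equation (EQ–S). Put $\gamma_j=\alpha_{\tau j}-\alpha_j$ for $j\in I$. His product formula shows the following.

* The weights of $J_{\tau,\mathtt S}$ lie in $\sum_{j\in I}\mathbb N\gamma_j$.
* The weight-zero part is $\mathtt S^{-1}$ times a symmetric bicharacter.
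* The part of weight $\gamma_j$ is a nonzero element of $\mathbb C\Lambda E_{\tau j}\otimes\mathbb C\Lambda F_j$.

After a gauge transformation in $\mathbb C\Lambda$, we obtain a twist $J=\sum_\gamma J_\gamma$ of the same shape with $J_0=B:=\mathtt S^{-1}$.

Each $B^{-1}J_{\gamma_j}$ is a cocycle of bidegree $(\alpha_{\tau j},\alpha_j)$. It is not a coboundary, because every nonzero coboundary of this bidegree has a nonzero component in $\mathbb C\Lambda F_j\otimes\mathbb C\Lambda E_{\tau j}$. By Lemma 3.2, $\tau$ is a restriction of $\tau_B$.

The closure of $\hat T\cdot J$ contains $B$, so $J=\Phi[v,\lambda]$ for some $[v,\lambda]\in M_B$. We claim that $\operatorname{supp}\lambda=I$.

For $j\in I$, the set $\Phi(\{\lambda_j=0\})$ is a closed $\mathbb G$-stable submanifold. Its tangent vectors at $B$ of weight $\gamma_j$ are $B$ times coboundaries. But the closure of $\hat T\cdot J$ contains the curve $s\mapsto\sum_ns^nJ_{n\gamma_j}$, whose tangent vector at $B$ is $J_{\gamma_j}$. So $\lambda_j\ne0$.

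On the other hand, $J$ is fixed by a subtorus of $\hat T$ of dimension $r-|I|$, while its stabilizer has dimension $r-|\operatorname{supp}\lambda|$. This proves the claim. Thus $J_{\tau,\mathtt S}$ lies in the orbit labelled $(\mathtt S^{-1},I)$.

Finally, fix $\tau$. The solutions $\mathtt S$ form a coset of the subgroup
$$\{B'\in\mathrm{Alt}:B'(\gamma_j,\cdot)=1\text{ for all }j\in I\}.$$
By (4), the forms $B$ for which $\tau_B$ extends $\tau$ form a coset of the same subgroup. So $\mathtt S\mapsto\mathtt S^{-1}$ is a bijection between these two sets. Hence every orbit $(B,I)$ contains exactly one $J_{\tau,\mathtt S}$. ∎
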